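\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Fin}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\FU}{FU}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[From Ramsey theorems to winning strategies]{Infinite Maker-Breaker games: From Ramsey theorems to winning strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when an infinite Ramsey theorem gives Maker a winning strategy in the corresponding Maker-Breaker game on a countable board.
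We show that she has one whenever every $3$-colouring of the board has a winning colour class and such a class can be selected by a Borel function.
Two colours do not suffice, and the Borel hypothesis cannot be dropped in ZFC even for analytic families.
If the game is invariant under increasing maps of $\N$, then two colours do suffice, no definability is needed, and a single explicit strategy works.
This covers the theorems of Hindman, Milliken--Taylor and Gowers.
We also show that Maker wins the game corresponding to Hindman's theorem against every finite bias.
These results answer questions of Bowler, Emde and Gut and of Bowler and Gut.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Positional games and Ramsey theory have been linked since the work of Hales and Jewett~\cite{HJ63}.
Suppose that two players, Maker and Breaker, alternately claim elements of a finite board, and that Maker's aim is to claim a winning set.
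If every $2$-colouring of the board has a monochromatic winning set, then Maker, moving first, can achieve her aim.
The reason is \emph{strategy stealing} (see Beck~\cite{B08}): if Breaker had a winning strategy then both players could use it, and their moves would produce a colouring with no monochromatic winning set.
In this way every finite Ramsey theorem yields a theorem about games.

On an infinite board this argument fails in two places.
A play need not exhaust the board, so it need not produce a colouring.
Moreover, infinite games need not be determined, so refuting all strategies of Breaker does not provide one for Maker.

Game versions of infinite partition relations go back to Baumgartner, Galvin, Laver and McKenzie~\cite{BGLM75} and to Hajnal and Nagy~\cite{HN84}.
More recently, Bowler, Emde and Gut~\cite{BEG23} gave explicit strategies with which Maker builds an infinite complete graph, also in the presence of a vertex colouring.
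Bowler and Gut~\cite{BG23} treated complete graphs on the rationals, Bowler, Gut, Jo\'o and Pitz~\cite{BGJP22} treated uncountable boards, and Bowler, Gut and Ortm\"uller~\cite{BGO26} treated boards with coloured edges.
In each of these four papers the strategies are designed for the particular games at hand.

This work has raised two questions which, as far as we know, have remained open.
The first~\cite[Question~1.1]{BG23} asks for a general principle: if the vertex sets of $H$ and of a complete graph $G$ carry some structure, and every $2$-colouring of the edges of $G$ has a monochromatic copy of $H$, can Maker build a copy of $H$?
The second is singled out in~\cite[Question~6.4]{BEG23} and concerns the \emph{finite unions game}, which corresponds to Hindman's theorem~\cite{H74}.
Here the players claim finite subsets of $\N$, and Maker wants infinitely many pairwise disjoint sets together with all their finite unions.

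We will show that there is a general principle, and that the right number of colours is three.
In Section~\ref{sec:three} we prove that if every $3$-colouring of a countable board has a winning colour class, then Breaker has no winning strategy, and that Maker has one if such a class can be chosen by a Borel function of the colouring.
The latter condition holds, for instance, whenever the Ramsey theorem in question has arithmetically definable solutions.
In Section~\ref{subsec:counter} we give a game which satisfies the hypothesis for two colours and is won by Breaker.
It can be realised as a structural game on a complete graph, so the first question has a negative answer as it stands.

Many of the classical Ramsey theorems have an additional symmetry: they concern objects supported on finite subsets of $\N$ and are invariant under increasing maps $\N\to\N$.
For these we do better in Section~\ref{subsec:link}.
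Two colours suffice, the winning sets need not be definable in any sense, and one explicit strategy wins all such games on a given board simultaneously.
In particular, Maker wins the finite unions game.

Both proofs rely on Breaker claiming only one element per turn.
In Section~\ref{sec:bias} we show by a different argument that Maker wins the finite unions game even if Breaker claims $b$ elements per turn, for any fixed $b$.
Equivalently to what is proved there, she can claim the binary numbers of all these unions, and so she can also claim an infinite set of positive integers together with all its finite sums.
If the bias tends to infinity then Breaker wins.

We pose some questions in Section~\ref{sec:open}.
In Appendix~\ref{sec:appendix} we examine the Borel hypothesis.
If there is a measurable cardinal then it can be dropped for all analytic families, and hence for all structural games on countable graphs.
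In G\"odel's constructible universe, on the other hand, there is a structural game in which Maker has no winning strategy although the corresponding Ramsey theorem holds for every finite number of colours.

Two ideas that we use are due to others.
Playing on several boards against one strategy is the method by which the game whose winning sets form a non-principal ultrafilter is shown to be undetermined, a result attributed to McKenzie and Paris (see Beck~\cite[Appendix~C]{B08}).
Theorem~\ref{thm:three}\ref{three:i} should be regarded as a variant of that argument.
The outline of Section~\ref{subsec:match} follows Towsner's proof of Hindman's theorem~\cite{T12}.

\section{Preliminaries}\label{sec:prelim}
We write $\N=\{1,2,\dots\}$, $[n]=\{1,\dots,n\}$ and $[0]=\emptyset$.
A \emph{game} is given by a countable set $X$, the \emph{board}, and a family $\cF$ of subsets of $X$.
A subset of $X$ is \emph{winning} if it includes a member of $\cF$.
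In the game with \emph{bias} $b\in\N$ the players alternate, Maker (she) beginning, and each has one turn for every natural number.
In each turn Maker claims at most one free element and Breaker (he) claims at most $b$.
Maker wins if the set $M$ of all her elements is winning, and otherwise Breaker wins.
The bias is $1$ unless we say otherwise.

Passing is allowed only for convenience, and forbidding it would not change who has a winning strategy.
Indeed, a player who wishes to pass may claim an arbitrary element and ignore it, and a player whose opponent passes may imagine a move for the opponent.
When Maker plays on a part of the board, she treats Breaker's moves elsewhere as passes.
On a finite board $X$ one of the players has a winning strategy, and if it is Maker then she needs at most $|X|$ turns.

We call $\cF$ \emph{$r$-Ramsey} if for every colouring $c\colon X\to[r]$ some colour class is winning.
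We give the power set of $X$ and the set $[r]^X$ their product topologies, and call $\cF$ \emph{Borel $r$-Ramsey} if there is a Borel function $\gamma\colon[r]^X\to[r]$ such that $c^{-1}(\gamma(c))$ is winning for every $c$.

If $\cF$ is $r$-Ramsey and the collection of all winning sets is Borel, then we can let $\gamma(c)$ be the least winning colour.
Such a $\gamma$ also exists if $\cF$ is Borel and there are Borel maps $f_1,f_2,\dots$ such that for every $c$ some $f_j(c)$ is a monochromatic member of $\cF$: take the colour of the first one.
This second case covers every Borel family for which a monochromatic member can always be defined arithmetically from the colouring, as in the usual proof of Ramsey's theorem.

We will use two theorems of Martin about two player games of length $\omega$ with perfect information and a countable set of moves.
Such a game is determined if the set of plays won by the first player is Borel~\cite{M75}.
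If there is a measurable cardinal, it is enough for this set to be analytic~\cite{M70}.

Let $\Fin$ be the set of non-empty finite subsets of $\N$, and let $\Fin_0=\Fin\cup\{\emptyset\}$.
For $x,y\in\Fin_0$ we write $x<y$ if every element of $x$ is smaller than every element of $y$, and in that case we write $x+y$ for $x\cup y$.
We extend this notation elementwise to subsets of $\Fin_0$, as in $D<y$ and $D+y$.
We say that $x$ lies \emph{above $n$} if $x\cap[n]=\emptyset$, and that $D\subseteq\Fin_0$ does if all its members do.
A \emph{block sequence} is a sequence $z_1<z_2<\cdots$ in $\Fin$.
For $I\in\Fin_0$ we set $z_I=\bigcup_{i\in I}z_i$, and we set $\FU(z)=\{z_I\colon I\in\Fin\}$.
The \emph{finite unions game} has board $\Fin$, and its family consists of the sets $\FU(z)$ for infinite block sequences $z$.

\section{Three colours}\label{sec:three}
Let $X$ be countably infinite.
We will make Breaker play the same strategy on three copies of $X$, and choose Maker's moves so that every element becomes hers on some copy.
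This produces a $3$-colouring of $X$.

In order to apply Borel determinacy afterwards, we let Maker reveal this colouring as she goes along.
In the \emph{announcing game}, Maker accompanies each of her turns by announcing a finite partial function from $X$ to $[3]$ which extends her previous announcement.
Breaker's strategy may depend on these announcements.

\begin{lem}\label{lem:three}
Let $\tau$ be a strategy for Breaker in the announcing game.
Then there are a colouring $c\colon X\to[3]$ and three plays following $\tau$ such that the union of the announcements is $c$ in each play, and Maker claims all of $c^{-1}(i)$ in the $i$th play.
\end{lem}
\begin{proof}
Fix an enumeration of $X$.
We construct the three plays, each on its own copy of $X$, together with $c$.
An element will be coloured exactly when Maker first claims it on some copy.
The \emph{weight} of an uncoloured element is the number of copies on which Breaker has claimed it.
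We maintain the following condition:
\begin{equation}\label{eq:weight}
\text{no uncoloured element has weight $3$, and at most one has weight $2$.}
\end{equation}

In each step, if there is an uncoloured element of weight $2$ we let $x$ be that element and call the step \emph{forced}.
Otherwise we let $x$ be the first uncoloured element.
By~\eqref{eq:weight} there is an $i$ such that $x$ is free on the $i$th copy.
We set $c(x)=i$.
On that copy Maker claims $x$ and announces the part of $c$ defined so far, and Breaker replies according to $\tau$.
Just before his reply all uncoloured elements have weight at most $1$, so~\eqref{eq:weight} is preserved.

The total weight of the uncoloured elements is always finite.
In a forced step it drops by $2$ and then rises by at most $1$.
Hence there are never infinitely many consecutive forced steps.
So infinitely many steps are not forced, and every element is eventually coloured.

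If a copy is used infinitely often, then the play on it is as required.
If it is used only finitely often, we complete the play by letting Maker pass and announce larger and larger finite parts of $c$, while Breaker follows $\tau$.
\end{proof}

\begin{theorem}\label{thm:three}
Let $\cF$ be a family of subsets of a countably infinite board.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{three:i} If $\cF$ is $3$-Ramsey, then Breaker has no winning strategy.
\item\label{three:ii} If $\cF$ is Borel $3$-Ramsey, then Maker has a winning strategy.
\end{enumerate}
\end{theorem}
\begin{proof}
Any strategy for Breaker is also a strategy in the announcing game, which ignores the announcements.
Apply Lemma~\ref{lem:three} to it.
Some class $c^{-1}(i)$ is winning, so Maker wins the $i$th play.
This proves~\ref{three:i}.

For~\ref{three:ii}, let $\gamma$ witness that $\cF$ is Borel $3$-Ramsey.
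Declare Maker to be the winner of a play of the announcing game if the union $c$ of her announcements is defined on all of $X$ and $c^{-1}(\gamma(c))\subseteq M$.
This is a Borel condition on the play, so the game is determined.
Given any strategy for Breaker, Lemma~\ref{lem:three} provides three plays with the same $c$, and Maker wins the one with index $\gamma(c)$.
Thus it is Maker who has a winning strategy.
Following it, and keeping the announcements to herself, she claims a winning set in the original game.
\end{proof}

\section{Two colours}\label{sec:two}
On a finite board two colours are enough.
We first show that this is false on infinite boards in general.
After that we describe a class of boards on which it remains true.

\subsection{Arbitrary boards}\label{subsec:counter}
Let $X$ consist of three \emph{spare} elements and pairwise disjoint pairs $P_n=\{a_n,b_n\}$ for $n\in\N$.
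Let $\cF$ be the family of all infinite sets $A\subseteq X$ which satisfy at least one of the following:
\begin{enumerate}[label=($\square$\arabic*)]
\item\label{sq1} for some $n$, the set $A$ includes $P_n$ and meets every $P_i$ with $i<n$;
\item\label{sq2} $A$ meets every $P_i$ and contains at least two spare elements;
\item\label{sq3} $A$ is cofinite.
\end{enumerate}
This family is Borel and closed under supersets.

We call the following strategy for Breaker the \emph{perpetual check strategy}.
As long as Maker claims an element of a pair in each turn, he claims its partner.
Once she does anything else, he starts giving checks: he claims $a_n$, where $P_n$ is the first untouched pair.
If Maker answers with $b_n$, he gives the next check.
If she does not, he claims $b_n$ himself and afterwards claims an arbitrary free element in each turn.

\begin{theorem}\label{thm:counter}
The family $\cF$ is Borel $2$-Ramsey, and the perpetual check strategy is a winning strategy for Breaker.
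\end{theorem}
\begin{proof}
Consider a $2$-colouring of $X$.
If one class is finite, the other satisfies~\ref{sq3}, so suppose that both are infinite.
If some pair is monochromatic, then the class including the first such pair satisfies~\ref{sq1}.
Otherwise both classes meet every pair, and one of them satisfies~\ref{sq2}.
So $\cF$ is $2$-Ramsey, and the least winning colour is a Borel function of the colouring.

Now let Breaker follow his strategy.
He claims infinitely many elements, so $M$ does not satisfy~\ref{sq3}.
If Maker never leaves a check unanswered, then she gets no whole pair and at most one spare element, so she loses.
If she leaves the check in $P_n$ unanswered, then Breaker gets all of $P_n$ and already has an element of every earlier pair.
Again $M$ satisfies neither~\ref{sq1} nor~\ref{sq2}.
\end{proof}

Let us relate this to the question of Bowler and Gut.
We take a \emph{structural game} to be given by a countable complete graph $G$ and a countable graph $H$ whose vertex sets carry relational structures in the same language.
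A \emph{copy} of $H$ is its image under an embedding of these structures.
The board is $E(G)$, and the family consists of the edge sets of the copies of $H$.
This family is analytic, being a Borel image of the space of embeddings.
There is the following converse.

\begin{lem}\label{lem:structural}
Let $\cF$ be a non-empty analytic family of infinite subsets of a countable set $X$.
Then there is a structural game, in a finite language, in which $G$ has distinct edges $e_x$ for $x\in X$ such that the edge sets of the copies of $H$ are precisely the sets $\{e_x\colon x\in F\}$ with $F\in\cF$.
\end{lem}
\begin{proof}
The set of injective sequences in $X$ whose range lies in $\cF$ is analytic.
So it is the projection of the set of infinite branches of a tree $T$ of finite sequences over $X\times\N$.
The \emph{label} of a non-root node is the $X$-coordinate of its last entry.
Deleting nodes that lie on no infinite branch, we may assume that labels do not repeat along any path from the root.

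Let $V(G)$ be the disjoint union of $\{o\}$, $X$ and $T$.
Equip it with unary relations marking $o$ and the root of $T$, the child relation of $T$, and the relation linking each non-root node to its label.
Every infinite branch gives a substructure consisting of $o$, the nodes of the branch and their labels.
These substructures are all isomorphic.
Let $V(H)$ be one of them, and let the edges of $H$ join $o$ to the labels.
An embedding fixes $o$ and the root, maps the branch to a branch, and maps labels to the corresponding labels.
So the edges $e_x=ox$ are as required.
\end{proof}

The other edges of $G$ lie in no copy of $H$, so claiming one of them amounts to passing.
Thus the structural game has the same Ramsey properties and the same winner, if any, as the game on $X$.
Theorem~\ref{thm:counter} now gives the following.

\begin{cor}
There is a structural game which Breaker wins although every $2$-colouring of $E(G)$ has a monochromatic copy of $H$.\qed
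\end{cor}

\subsection{Labelled boards}\label{subsec:link}
Let $\Lambda_1,\Lambda_2,\dots$ be finite sets, not all empty.
The associated \emph{labelled board} is
\[
X=\{(s,\lambda)\colon s\in\Fin,\ \lambda\in\Lambda_{|s|}\},
\]
and $s$ is the \emph{support} of $(s,\lambda)$.
For example, we obtain $\Fin$ if every $\Lambda_n$ is a singleton.
A strictly increasing map $\varphi$ acts on the elements whose support lies in its domain by $\varphi(s,\lambda)=(\varphi[s],\lambda)$.
A family $\cF$ on $X$ is \emph{spreading} if every strictly increasing $\varphi\colon\N\to\N$ maps winning sets to winning sets.

Let $X_n$ be the finite set of those elements whose support has maximum $n$.
For $x\in X_n$ and $v\geq n$, let $x^v$ be obtained from $x$ by replacing $n$ with $v$ in its support.

We call the following strategy for Maker the \emph{link strategy for bias $b$}.
Before the game she lists all pairs $(n,\cW)$ such that she wins the finite game with board $X_n$, family $\cW$ and bias $b$, in such a way that each pair occurs infinitely often.
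She then works through the list.
When she reaches $(n,\cW)$, she picks an integer $v\geq n$ which exceeds all her earlier choices and all integers in the supports of claimed elements.
The set $\{x^v\colon x\in X_n\}$ is then an untouched copy of $X_n$.
She wins the copy of the finite game on it, which takes finitely many turns, and moves on to the next pair.

This strategy does not depend on $\cF$, nor on who moves first.
All that we need to know about it is that it ensures the following property of $M$.
\begin{equation}\label{eq:link}
\parbox{0.82\textwidth}{If Maker wins the game $(X_n,\cW)$ with bias $b$, then there are arbitrarily large $v$ such that $\{x\in X_n\colon x^v\in M\}$ includes a member of $\cW$.}
\end{equation}
The point is that for $b=1$ this allows us to apply strategy stealing after the game is over, to one finite set $X_n$ at a time.
We use it in the following standard form.

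\begin{lem}\label{lem:two}
Let $\cW_1$ and $\cW_2$ be families of subsets of a finite set $D$, both closed under supersets.
If Maker wins neither $(D,\cW_1)$ nor $(D,\cW_2)$, then $D=L_1\cup L_2$ with $L_1\notin\cW_1$ and $L_2\notin\cW_2$.
\end{lem}
\begin{proof}
Take two copies of $D$ and let Breaker follow a winning strategy for $\cW_i$ on the $i$th.
Call an element \emph{covered} once Maker has claimed it on some copy.
We ensure that before each of her moves Breaker holds at most one uncovered element, and holds it on only one copy.
If there is such an element, she claims it on the other copy.
Otherwise she claims any uncovered element on the first copy.
After her move Breaker holds no uncovered element, so his reply preserves the condition.
After $|D|$ moves all elements are covered, and we let $L_i$ be Maker's set on the $i$th copy.
\end{proof}

\begin{theorem}\label{thm:link}
On a labelled board, the link strategy for bias $1$ is a winning strategy for Maker for every spreading $2$-Ramsey family.
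\end{theorem}
\begin{proof}
Let $M$ satisfy~\eqref{eq:link} for $b=1$.
We will recursively construct strictly increasing maps $\varphi_1,\varphi_2\colon\N\to\N$ such that
\[
X=\varphi_1^{-1}(M)\cup\varphi_2^{-1}(M).
\]
This suffices: one of the sets $\varphi_i^{-1}(M)$ is winning as the family is $2$-Ramsey, and then $M$ is winning as the family is spreading.

Suppose that both maps have been defined on $[n-1]$.
Let $m_i=\varphi_i(n-1)+1$, or $m_i=1$ if $n=1$.
For $v\geq m_i$ let $\varphi_{i,v}$ be the extension of $\varphi_i$ which maps $n$ to $v$, and set
\[
\cW_i=\{L\subseteq X_n\colon \varphi_{i,v}(L)\not\subseteq M\text{ for all }v\geq m_i\}.
\]
This family is closed under supersets.

We claim that Maker does not win $(X_n,\cW_i)$.
The map $\varphi_{i,m_i}$ sends $X_n$ injectively into $X_{m_i}$, so otherwise she would also win the image of this game on $X_{m_i}$.
Since $(\varphi_{i,m_i}(x))^v=\varphi_{i,v}(x)$, property~\eqref{eq:link} would then give $v\geq m_i$ and $L\in\cW_i$ with $\varphi_{i,v}(L)\subseteq M$, contrary to the definition of $\cW_i$.

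By Lemma~\ref{lem:two} we have $X_n=L_1\cup L_2$ with $L_i\notin\cW_i$.
So we can choose $\varphi_i(n)\geq m_i$ such that $\varphi_i(L_i)\subseteq M$, for $i=1,2$.
As $X$ is the union of the sets $X_n$, the resulting maps are as required.
\end{proof}

\begin{cor}\label{cor:examples}
Let $k\in\N$.
The link strategy wins each of the following games for Maker.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The board consists of the $k$-subsets of $\N$, and she wants all $k$-subsets of an infinite set.
\item The finite unions game.
\item\label{ex:MT} The board consists of the tuples $x_1<\dots<x_k$ in $\Fin$, and she wants all such tuples with entries in $\FU(z)$, for some infinite block sequence $z$.
\item\label{ex:G} The board consists of the finitely supported functions $f\colon\N\to\{0,\dots,k\}$ which attain the value $k$.
She wants $f_1,f_2,\dots$ whose supports form a block sequence, together with all functions
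\[
\sum_{i\in I}\max(f_i-e_i,0),
\]
where $I\in\Fin$ and the $e_i$ are non-negative integers, at least one of them zero.
\end{enumerate}
\end{cor}
\begin{proof}
These are labelled boards.
In~\ref{ex:MT} the support is $x_1\cup\dots\cup x_k$ and the label is the list of sizes, and in~\ref{ex:G} the label is the list of non-zero values.
The four families are spreading.
They are $2$-Ramsey by the theorems of Ramsey~\cite{R30}, Hindman~\cite{H74}, Milliken and Taylor~\cite{Mi75,Ta76} and Gowers~\cite{G92}, respectively.
\end{proof}

\section{Arbitrary bias}\label{sec:bias}
We now turn to the finite unions game with bias $b$.
Maker will again use the link strategy, but we need a new verification.
Already for $b=2$ Lemma~\ref{lem:two} fails, and so we have no colouring to which Hindman's theorem could be applied.
Instead we will isolate a notion of largeness which Maker's set satisfies, and prove directly that every set which is large in this sense includes some $\FU(z)$.

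\subsection{Repeated finite games}
In this section a \emph{finite game} is a pair $(D,\cW)$ in which $D$ is finite and $\cW$ is a family of subsets of $D$ closed under supersets.
Let $\partial_b\cW$ be the family of those $E\subseteq D$ such that Maker can claim a member of $\cW$ in the game with bias $b$ played on the board $E$.
This is a subfamily of $\cW$ and is again closed under supersets.
It grows with $\cW$ and shrinks as $b$ grows.

We call $(D,\cW)$ \emph{$n$-winnable} if $D\in\partial_n^n\cW$, where the exponent denotes iteration.
This means that Maker can play $n$ successive games with bias $n$, each on the set she claimed in the previous one, and end up with a member of $\cW$.
(A twice repeated game of this kind is also used in~\cite{BGO26}.)
The following facts are immediate.
\begin{enumerate}[label=($\blacktriangle$\arabic*)]
\item\label{w1} An $n$-winnable game is won by Maker with bias $n$, and it is $m$-winnable for all $m\leq n$.
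\item\label{w2} If $(D,\cW)$ is $2n$-winnable, then $(D,\partial_n^n\cW)$ is $n$-winnable.
\item\label{w3} If $E\in\partial_n^n\cW$, then the restriction of the game to $E$ is $n$-winnable.
\end{enumerate}

Given a finite game $(I,\cV)$ and finite games $(D_i,\cW_i)$ for $i\in I$ on pairwise disjoint boards, their \emph{compound} has the board $\bigcup_{i\in I}D_i$ and the family
\[
\cV[\cW_i]=\Bigl\{G\subseteq\bigcup_{i\in I}D_i\colon\{i\in I\colon G\cap D_i\in\cW_i\}\in\cV\Bigr\}.
\]

\begin{lem}\label{lem:compound}
Let $n,N\in\N$.
If every $(D_i,\cW_i)$ is $n$-winnable with $|D_i|\leq N$, and $(I,\cV)$ is $nN$-winnable, then the compound is $n$-winnable.
\end{lem}
\begin{proof}
We first show that, for arbitrary finite games on these boards,
\begin{equation}\label{eq:compound}
(\partial_{nN}\cV)[\partial_n\cW_i]\subseteq\partial_n(\cV[\cW_i]).
\end{equation}
Let $G$ belong to the left-hand side, so that $J=\{i\colon G\cap D_i\in\partial_n\cW_i\}$ lies in $\partial_{nN}\cV$.
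Playing on $G$, Maker follows a winning strategy in an imagined game on $J$ with bias $nN$.
When it tells her to claim $i$, she plays on $G\cap D_i$ until she has a member of $\cW_i$.
This takes at most $N$ turns, to which Breaker replies with at most $nN$ elements.
She takes the indices of the boards containing these elements, insofar as they are free elements of $J$, as his reply in the imagined game.
Thus a board is untouched as long as its index is free, and she can always continue.
In the end she has a member of $\cV[\cW_i]$, which proves~\eqref{eq:compound}.

Applying~\eqref{eq:compound} $n$ times gives $(\partial_{nN}^n\cV)[\partial_n^n\cW_i]\subseteq\partial_n^n(\cV[\cW_i])$.
By assumption the whole board belongs to the left-hand side.
\end{proof}

\begin{lem}\label{lem:rows}
For all $n,r\in\N$ there is a $K$ such that the following game is $n$-winnable.
The board is $\{0\}\cup([r]\times[K])$, and a set is winning if it contains $0$ and meets each of the rows $\{q\}\times[K]$.
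\end{lem}
\begin{proof}
Let $\cV_L$ consist of the sets which contain $0$ and at least $L$ elements of each row, and let $L'=(n+1)(rL+1)$.
Then $\cV_{L'}\subseteq\partial_n\cV_L$.
Indeed, Maker claims $0$ first and then $L$ elements from each row, and before her last move fewer than $L'$ elements have been claimed in total.
So we obtain a suitable $K$ by applying the map $L\mapsto L'$ to $1$ a total of $n$ times.
\end{proof}

\subsection{Rich sets}\label{subsec:match}
For $S\subseteq\Fin$, a finite set $D\subseteq\Fin_0$ and $y\in\Fin$ with $D<y$, we define the \emph{link}
\[
L_S(y,D)=\{d\in D\colon d+y\in S\}.
\]
We call $S$ \emph{$n$-rich} if for every $n$-winnable game $(D,\cW)$ whose board $D\subseteq\Fin_0$ lies above $n$, there are $y\in\Fin$ with arbitrarily large minimum such that $L_S(y,D)\in\cW$.
We call $S$ \emph{rich} if it is $n$-rich for some $n$.
An $n$-rich set is $m$-rich for all $m\geq n$.
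The \emph{trivial game}, in which Maker has to claim the only element of the board $\{\emptyset\}$, is $n$-winnable for every $n$, so rich sets are non-empty.

If Maker follows the link strategy for bias $b$ on $\Fin$, then $M$ is $b$-rich.
To see this, let $(D,\cW)$ be $b$-winnable and choose $m$ with $D<\{m\}$.
By~\ref{w1} Maker wins the copy of this game on $D+\{m\}\subseteq X_m$ with bias $b$, so~\eqref{eq:link} gives arbitrarily large $v$ with $L_M(\{v\},D)\in\cW$.

\begin{lem}\label{lem:derived}
Let $S$ be $n$-rich and let $(D,\cW)$ be an $n$-winnable game with $D\subseteq\Fin_0$ above $n$.
Then the set
\[
S^{\cW}=\{y\in\Fin\colon D<y\text{ and }L_S(y,D)\in\cW\}
\]
is rich.
\end{lem}
\begin{proof}
Choose $n'\geq n(|D|+1)$ such that all members of $D$ are subsets of $[n']$.
Let $(I,\cV)$ be an $n'$-winnable game with $I\subseteq\Fin_0$ above $n'$.
The sets $D+e$ for $e\in I$ are pairwise disjoint and lie above $n$, and each carries a copy of $(D,\cW)$.
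By Lemma~\ref{lem:compound} the compound of $(I,\cV)$ with these copies is $n$-winnable.
Hence there are $y$ with arbitrarily large minimum whose link in $S$ is winning in the compound.
This says that
\[
\{e\in I\colon L_S(e+y,D)\in\cW\}\in\cV,
\]
that is, $L_{S^{\cW}}(y,I)\in\cV$.
So $S^{\cW}$ is $n'$-rich.
\end{proof}

Following Towsner~\cite{T12}, we next look for a finite set $F$ such that many $y$ have the same colour as $d+y$ for some $d\in F$, and after that we arrange for $d$ to have this colour too.
In our setting there is an extra difficulty.
Only the elements of $S$ are coloured, and the unions of the sets $d$ that we find might all lie outside $S$.
The next lemma overcomes this by letting us take $d$ from a prescribed rich set, which may even depend on the colour of $y$.
Its proof is the reason for working with repeated games.

\begin{lem}\label{lem:half}
Let $S$ be rich, let $c$ be a colouring of $S$ with finitely many colours, let $T_q$ be a rich set for each colour $q$, and let $m\in\N$.
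Then there are a finite set $F\subseteq\Fin$ above $m$ and a rich set $S'\subseteq S$ such that for every $y\in S'$ we have $F<y$, and there is a $d\in F\cap T_{c(y)}$ with $d+y\in S$ and $c(d+y)=c(y)$.
\end{lem}
\begin{proof}
We may replace $S$ with a rich subset on which $c$ takes as few values as possible.
Call these values $1,\dots,r$.
Choose $n\geq m$ such that $S$ and $T_1,\dots,T_r$ are $n$-rich.

For $q\in[r]$ the set $S\setminus c^{-1}(q)$ is not rich, and in particular it is not $2n$-rich.
So there are $2n$-winnable games $(D_q,\cW_q)$ above $2n$ and an integer $k\geq n$ such that all members of the $D_q$ are subsets of $[k]$ and
\begin{equation}\label{eq:unavoidable}
L_{S\setminus c^{-1}(q)}(z,D_q)\notin\cW_q\qquad\text{for all $q\in[r]$ and all $z\in\Fin$ above $k$.}
\end{equation}
Let $N=1+\max_q|D_q|$, and let $K$ be given by Lemma~\ref{lem:rows} for $nN$ and $r$.

By~\ref{w2} the game $(D_q,\partial_n^n\cW_q)$ is $n$-winnable.
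As $T_q$ is $n$-rich, we can choose distinct $w_{q,j}\in\Fin$ above $k$, for $q\in[r]$ and $j\in[K]$, such that
\[
E_{q,j}:=L_{T_q}(w_{q,j},D_q)\in\partial_n^n\cW_q.
\]
The sets $E_{q,j}+w_{q,j}\subseteq T_q$ are pairwise disjoint, lie above $n$ and do not contain $\emptyset$.
Each carries a copy of the restriction of $(D_q,\cW_q)$ to $E_{q,j}$, which is $n$-winnable by~\ref{w3}.
Let $(D,\cW)$ be the compound of the game from Lemma~\ref{lem:rows} with these copies at the indices $(q,j)$ and with the trivial game at the index $0$.
It is $n$-winnable by Lemma~\ref{lem:compound}.
We set $F=D\setminus\{\emptyset\}$ and $S'=S^{\cW}$, which is rich by Lemma~\ref{lem:derived}.

Let $y\in S'$.
Then $F<y$, and $y\in S$ because $\emptyset\in L_S(y,D)$.
Put $q=c(y)$.
By the definition of $\cW$ there is a $j$ such that
\[
\{e\in E_{q,j}\colon e+w_{q,j}+y\in S\}\in\cW_q.
\]
By~\eqref{eq:unavoidable} with $z=w_{q,j}+y$, this set contains an $e$ for which $e+w_{q,j}+y$ has colour $q$.
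Then $d=e+w_{q,j}$ is as required.
\end{proof}

We call $S\subseteq\Fin$ \emph{somewhere rich} if there is an infinite block sequence $z$ such that $\{I\in\Fin\colon z_I\in S\}$ is rich.
The map $I\mapsto z_I$ is injective and preserves $<$ and $+$.
In particular, it maps somewhere rich sets to somewhere rich sets.

\begin{lem}\label{lem:full}
Let $S$ be somewhere rich and let $c$ be a colouring of $S$ with finitely many colours.
Then there are a finite set $F\subseteq S$ and a somewhere rich set $S'\subseteq S$ such that for every $y\in S'$ there is a $d\in F$ with $d<y$, $d+y\in S$ and $c(d)=c(y)=c(d+y)$.
\end{lem}
\begin{proof}
We pass to a somewhere rich subset with as few colours as possible and pull it back along a suitable map $I\mapsto z_I$.
Thus we may assume that $S$ is $n$-rich and that every somewhere rich subset of $S$ contains all the colours which occur in $S$.

Fix a sequence $(D_k,\cW_k)$, $k\in\N$, of $n$-winnable games such that $D_k$ consists of subsets of $[k-1]$ and every $n$-winnable game on a finite subset of $\Fin_0$ occurs infinitely often.
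This is possible as there are only countably many such games and we can fill gaps with the trivial game.

We will recursively construct rich sets $S=S_0\supseteq S_1\supseteq\cdots$, finite sets $F_1<F_2<\cdots$ in $\Fin$ above $n$, and for every $y\in S_k$ a tuple $\delta_k(y)=(d_1,\dots,d_k)\in F_1\times\dots\times F_k$ such that:
\begin{enumerate}[label=($\blacklozenge$\arabic*)]
\item\label{l1} for every $I\subseteq[k]$ we have $d_I<y$, and $d_I+y$ lies in $S$ and has colour $c(y)$;
\item\label{l2} for every $j\in[k]$ we have $\{I\in D_j\colon d_I+d_j\in S\}\in\cW_j$.
\end{enumerate}

\textbf{Initial step:}
For $k=0$ we take the empty tuple.

\textbf{Recursion step:}
Suppose that step $k-1$ is complete.
For each tuple $\delta=(d_1,\dots,d_{k-1})\in F_1\times\dots\times F_{k-1}$, the map $I\mapsto d_I$ carries $(D_k,\cW_k)$ to an $n$-winnable game above $n$, whose family we call $\cW_\delta$.
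The set $S^{\cW_\delta}$ is rich by Lemma~\ref{lem:derived}.
We apply Lemma~\ref{lem:half} to $S_{k-1}$ with the colouring $y\mapsto(c(y),\delta_{k-1}(y))$, the sets $T_{(q,\delta)}=S^{\cW_\delta}$, and an $m\geq n$ which bounds all integers used in $F_1,\dots,F_{k-1}$.
Let $F_k$ and $S_k$ be the resulting sets.
For $y\in S_k$ let $d_k\in F_k$ be an element provided by that lemma, and append it to $\delta_{k-1}(y)$.

The elements $y$ and $d_k+y$ of $S_{k-1}$ have the same colour and the same tuple $\delta=\delta_{k-1}(y)$.
Applying~\ref{l1} for $k-1$ to both of them gives~\ref{l1} for $k$.
Condition~\ref{l2} is inherited for $j<k$, and for $j=k$ it holds because $d_k\in S^{\cW_\delta}$.
This completes the recursion.

Suppose that there is a $k$ such that for every $y\in S_k$, with $\delta_k(y)=(d_1,\dots,d_k)$, some $d_I$ with $\emptyset\neq I\subseteq[k]$ lies in $S$ and has colour $c(y)$.
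Only finitely many sets $d_I$ arise in this way.
By~\ref{l1} we can take them as $F$, and $S_k$ as $S'$.

Otherwise, choose for every $k$ an element $y_k\in S_k$ for which there is no such $I$.
Infinitely many of the $y_k$ have the same colour $q$.
By K\"onig's lemma there is an infinite block sequence $d_1<d_2<\cdots$ each of whose initial segments is an initial segment of $\delta_k(y_k)$ for one of these $y_k$.
No element of $S\cap\FU(d)$ has colour $q$.
But by~\ref{l2}, for every $j$ the link of $\{j\}$ on $D_j$ in the set $\{I\in\Fin\colon d_I\in S\}$ belongs to $\cW_j$.
By the choice of the games $(D_j,\cW_j)$, this set is $n$-rich.
So $S\cap\FU(d)$ is a somewhere rich subset of $S$ which omits the colour $q$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:bias}
For every $b\in\N$, the link strategy for bias $b$ is a winning strategy for Maker in the finite unions game with bias $b$.
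\end{theorem}
\begin{proof}
We have seen that $M$ is rich, and so it is somewhere rich.
We will recursively construct somewhere rich sets $M=S_0\supseteq S_1\supseteq\cdots$, finite sets $F_1,F_2,\dots$, and colourings $c_k\colon S_k\to F_1\times\dots\times F_k$ with the following property.
If $c_k(y)=(d_1,\dots,d_k)$, then $d_1<\dots<d_k<y$ and all non-empty unions of these $k+1$ sets lie in $M$.

\textbf{Initial step:}
We let $c_0$ assign the empty tuple to every element of $M$.

\textbf{Recursion step:}
Apply Lemma~\ref{lem:full} to $S_{k-1}$ and $c_{k-1}$, and let $F_k$ and $S_k$ be the resulting sets.
For $y\in S_k$ choose $d_k\in F_k$ as in that lemma, and let $c_k(y)$ be obtained by appending $d_k$ to $c_{k-1}(y)=(d_1,\dots,d_{k-1})$.
Each of $d_k$, $y$ and $d_k+y$ lies in $S_{k-1}$ and has the colour $(d_1,\dots,d_{k-1})$.
The property for $k-1$, applied to these three elements, gives the property for $k$.

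Now consider the tree of all block sequences $(d_1,\dots,d_k)\in F_1\times\dots\times F_k$ whose non-empty unions all lie in $M$.
Its levels are finite, and they are non-empty because the $S_k$ are.
By K\"onig's lemma it has an infinite branch $d$, and $\FU(d)\subseteq M$.
\end{proof}

Under the bijection $s\mapsto\sum_{i\in s}2^{i-1}$ from $\Fin$ to $\N$, disjoint unions become sums.
So Maker can also claim an infinite set of positive integers together with all sums of finitely many distinct members, against any fixed bias.

As observed in~\cite{BEG23} for infinite complete graphs, the bias has to be bounded in the following sense.
Suppose that Breaker may claim $b_t$ elements in his $t$th turn, where $b_t\to\infty$.
He enumerates $\Fin$ as $x_1,x_2,\dots$, and when Maker claims $y$ in her $t$th turn he claims all the symmetric differences $y\mathbin{\triangle}x_j$ with $j\leq b_t$ that are free elements of the board.
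Then for each $x\in\Fin$ there are only finitely many $y$ such that Maker gets both $y$ and $y\mathbin{\triangle}x$, and so she loses.

\section{Open problems}\label{sec:open}
The proof of Theorem~\ref{thm:bias} is specific to finite unions, whereas the link strategy makes sense on every labelled board.
We do not know how far its success against a larger bias extends.
\begin{question}
Does Maker win the games in parts~\ref{ex:MT} and~\ref{ex:G} of Corollary~\ref{cor:examples} against every finite bias?
\end{question}
The appendix shows that extending Theorem~\ref{thm:three}\ref{three:ii} to all analytic families requires some hypothesis beyond ZFC, but it does not identify that hypothesis.
\begin{question}
Suppose that Maker has a winning strategy for every analytic $3$-Ramsey family on a countable board.
Does it follow that all analytic games are determined?
\end{question}

\appendix
\section{Definability of the winning sets}\label{sec:appendix}
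Theorem~\ref{thm:three}\ref{three:ii} needs some definability hypothesis, as the ultrafilter game shows.
It is natural to ask whether it is enough for $\cF$ to be analytic, since this covers all structural games.
For such $\cF$ the set of plays won by Maker is analytic.
So if there is a measurable cardinal, then Theorem~\ref{thm:three}\ref{three:i} implies that Maker wins whenever $\cF$ is analytic and $3$-Ramsey.
We show here that this cannot be proved in ZFC.

We use the following case of a theorem of Vidny\'anszky~\cite[Theorem~1.3]{V14}, in which $C=\{0,1\}^{\N}$ and $C^{\leq\omega}$ is the Polish space of countable sequences in $C$.

\begin{theorem}[Vidny\'anszky]\label{thm:V}
Assume $V=L$.
Let $R\subseteq C^{\leq\omega}\times C\times C$ be coanalytic, and suppose that every section $\{w\colon(a,p,w)\in R\}$ is cofinal in the Turing degrees.
Then there are a coanalytic set $T=\{w_\alpha\colon\alpha<\omega_1\}$, an enumeration $C=\{p_\alpha\colon\alpha<\omega_1\}$, and enumerations $a_\alpha\in C^{\leq\omega}$ of the sets $\{w_\beta\colon\beta<\alpha\}$ such that $(a_\alpha,p_\alpha,w_\alpha)\in R$ for all $\alpha<\omega_1$.
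\end{theorem}

Breaker will defeat each strategy of Maker by a pairing strategy.
To keep the family analytic, we need his pairing to be recognisable, up to finitely many possibilities, from any substantial part of Maker's set.
The following lemma provides such pairings.

\begin{lem}\label{lem:matchings}
For every $n\in\N$ there are a non-empty finite set $B_n$ and perfect matchings $P_s$ of $B_n$, for $s\in\{0,1\}^n$, with the following property.
If $m\leq n$ and $Y\subseteq B_n$ has at least $|B_n|/m$ elements, then there are fewer than $256m^2$ strings $s$ for which $Y$ includes fewer than $|B_n|/(32m^2)$ pairs of $P_s$.
\end{lem}
\begin{proof}
Let $N=|B_n|\geq4n$ be even, and choose the $P_s$ independently and uniformly at random.
Fix $m$ and $Y$.
We reveal part of $P_s$ in $t=\lfloor N/(4m)\rfloor\geq N/(8m)$ steps, each time exposing the partner of an as yet unmatched element of $Y$.
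In each step at least $N/(2m)$ other elements of $Y$ are unmatched, so the partner lies in $Y$ with probability at least $1/(2m)$.
The number of pairs in $Y$ thus dominates a binomial variable of mean at least $N/(16m^2)$.
By Chernoff's bound it is less than $N/(32m^2)$ with probability at most $e^{-N/(128m^2)}$.
For $256m^2$ given strings this happens simultaneously with probability at most $e^{-2N}$.
Summing over $m$, $Y$ and the sets of strings, the property fails with probability at most $n2^N2^{2^n}e^{-2N}$, which is less than $1$ for large $N$.
\end{proof}

\begin{theorem}\label{thm:L}
Assume $V=L$.
There is an analytic family of infinite subsets of a countable board which is $r$-Ramsey for every $r\in\N$, but for which neither player has a winning strategy.
\end{theorem}
\begin{proof}
Let $X$ be the disjoint union of the sets $B_n$, and let $\cJ$ be the Borel ideal of those $Y\subseteq X$ with $|Y\cap B_n|/|B_n|\to0$.
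For $w\in C$ let $P_w$ be the union of the matchings $P_{w|n}$, where $w|n$ consists of the first $n$ digits of $w$.
For $Y\subseteq X$ let $Z(Y)$ be the set of those $w$ for which the union of the pairs of $P_w$ included in $Y$ belongs to $\cJ$.
The relation $w\in Z(Y)$ is Borel.

If $Y\notin\cJ$, then $Z(Y)$ is finite.
Indeed, there is an $m$ such that $|Y\cap B_n|\geq|B_n|/m$ for infinitely many $n$, and $256m^2$ distinct elements of $Z(Y)$ would contradict Lemma~\ref{lem:matchings} for any sufficiently large such $n$.

Fix a Borel surjection $p\mapsto\sigma_p$ from $C$ onto the space of Maker's strategies, and let $\ev(w)\in C$ be the sequence of the digits of $w$ in even positions.
Let $A_w$ be Maker's set in the play in which she follows $\sigma_{\ev(w)}$, while Breaker claims the $P_w$-partner of her last element whenever he can and passes otherwise.
The map $w\mapsto A_w$ is Borel, and $A_w$ includes no pair of $P_w$.
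Therefore
\begin{equation}\label{eq:Z}
Y\setminus A_w\notin\cJ\quad\text{whenever}\quad w\notin Z(Y).
\end{equation}

Let $R$ consist of the triples $(a,p,w)$ such that $\ev(w)=p$ and the following holds: for every finite, possibly empty, set $U$ of terms of $a$, the set $Y=X\setminus\bigcup_{u\in U}A_u$ satisfies $Y\in\cJ$ or $w\notin Z(Y)$.
Then $R$ is Borel.
Each section contains all but countably many $w$ with $\ev(w)=p$, so it is cofinal in the Turing degrees.
Let $T$ be given by Theorem~\ref{thm:V}, and set
\[
\cF=\{Y\subseteq X\colon Y\notin\cJ\text{ and }Y\not\subseteq A_w\text{ for all }w\in T\}.
\]
This family consists of infinite sets and is closed under supersets.

We first check that $\cF$ is analytic.
If $Y\subseteq A_w$ then $w\in Z(Y)$, so the Borel set $\{(Y,w)\colon Y\notin\cJ,\ Y\subseteq A_w\}$ has finite sections.
By the Lusin--Novikov theorem (see Kechris~\cite[Theorem~18.10]{K95}) it is the union of the graphs of countably many Borel functions $f_j$ with Borel domains.
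Now $Y\in\cF$ if and only if $Y\notin\cJ$ and $f_j(Y)\notin T$ for every $j$ such that $f_j(Y)$ is defined.
This is a countable conjunction of analytic conditions.

Next we check that $\cF$ is $r$-Ramsey for every $r$.
Otherwise there are $\alpha_1<\dots<\alpha_k$ such that $X\setminus\bigcup_{i\leq k}A_{w_{\alpha_i}}\in\cJ$.
Take $k$ minimal, and note that $k\geq1$ as $X\notin\cJ$.
Then $Y=X\setminus\bigcup_{i<k}A_{w_{\alpha_i}}$ is not in $\cJ$, so $w_{\alpha_k}\notin Z(Y)$ by the definition of $R$.
By~\eqref{eq:Z} we get $Y\setminus A_{w_{\alpha_k}}\notin\cJ$, a contradiction.

In particular, Breaker has no winning strategy by Theorem~\ref{thm:three}\ref{three:i}.
Finally, every strategy for Maker is $\sigma_{p_\alpha}$ for some $\alpha$.
Since $\ev(w_\alpha)=p_\alpha$, there is a play following this strategy in which her set is $A_{w_\alpha}$, which is not winning.
\end{proof}

By Lemma~\ref{lem:structural} this game can be taken to be structural.
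So if the existence of a measurable cardinal is consistent, then the question of Bowler and Gut with three colours in place of two is independent of ZFC for countable structures.

\end{document}
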